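\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\renewcommand\P{\mathbb{P}}
\newcommand\Sel{\mathop{\rm Sel}\nolimits}
\newcommand\Pic{\mathop{\rm Pic}\nolimits}
\newcommand\Hom{\mathop{\rm Hom}\nolimits}
\DeclareFontEncoding{OT2}{}{}
\newcommand\Sha{\mbox{\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}%
  \fontshape{n}\selectfont Sh}}

\begin{document}

\begin{center}
{\bf The Logan--van Luijk elements of Sha explained through one Hilbert symbol}

\vspace{8mm}

\begin{minipage}{4.4in}
\small Logan and van Luijk found an explicit infinite family of quadratic
twists of a curve of genus two whose Jacobians have elements of order two in
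their Tate--Shafarevich groups. We give a short proof of their theorem that
can be checked entirely by hand. In suitable coordinates their K3 surface has
very small equations, and a rational point on it would produce two integers
whose Hilbert symbol is $-1$ at the prime $3$ and nowhere else.
\end{minipage}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\section{Introduction}

Let $J$ be the Jacobian of a curve of genus $2$ over $\Q$. A $2$-descent
bounds the rank of $J(\Q)$ by means of the exact sequence
$$
0\to J(\Q)/2J(\Q)\to \Sel^{(2)}(J/\Q)\to \Sha(J/\Q)[2]\to 0,
$$
and the bound is sharp exactly when the last group vanishes. To show that it
does not vanish, one needs a Selmer element together with a reason why no
rational point accounts for it. Logan and van Luijk \cite{LvL} supplied both
for an infinite family of curves. The purpose of this paper is to give a
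simpler proof of their result, which reads as follows.

\begin{maintheorem}
Let $S$ consist of the prime $5$ and all primes that split completely in
$$
F=\Q\left(\sqrt{-1},\sqrt2,\sqrt5,\sqrt{-3(1+\sqrt2)},\sqrt{6(1+\sqrt5)}\right).
$$
If $n$ is any product of elements of $S$, and $J$ is the Jacobian of
$$
C\colon\quad y^2=-6n(x^2+1)(x^2-2x-1)(x^2+x-1),
$$
then $\Sha(J/\Q)[2]\neq0$.
\end{maintheorem}

The proof in \cite{LvL} follows a strategy suggested by Stoll. A certain
descent class $\delta$ determines a K3 surface $V$, independent of $n$, which
has a rational point if $\delta$ comes from $J(\Q)$. The authors study the
$32$ lines on $V$ and their Galois action, construct elliptic fibrations from
them, and apply work of Bright \cite{Br} to obtain a Brauer class as a
corestriction from a quartic field. Its local invariants, examined separately
at $2,3,5,397$ and $449$, give a Brauer--Manin obstruction. The local
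solvability of $\delta$ is verified by computing two Selmer groups with
{\sc magma}.

We keep the class $\delta$, the surface $V$, and the idea of looking for an
obstruction on the base of an elliptic fibration; all three are taken from
\cite{LvL}. What is new is the way both halves of the argument are carried
out. In the right coordinates one of the three equations of $V$ is $rs=tu$, so
a rational point gives a factorization $(r,s,t,u)=(ac,bd,ad,bc)$. We show
directly that the Hilbert symbol
$$
\bigl(2(c^2-d^2),\ 5c^4+2c^2d^2+2d^4\bigr)_v
$$
is then $-1$ for $v=3$ and $1$ for all other $v$, against the product formula.
This is an argument of the classical kind due to Lind and Reichardt \cite{Re}.
For local solvability we write down two points of $J$, one for the place $3$
and one for the places $2$ and $\infty$, which serve for every $n$. The proof
needs no lines, no Picard group of $V$, no Azumaya algebras and no computer,
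and it quotes no result of \cite{LvL}. Its outside ingredients are Hilbert
reciprocity and the general formalism of $2$-descent.

The closest later work is that of Corn \cite{Co}, who treats a different curve
with a quaternion algebra built by computer from the $32$ lines. Fisher and
Yan \cite{FY} compute the Cassels--Tate pairing in genus $2$ by a method that
requires rational points on twisted Kummer surfaces, of which $V$ is one. Kim
and Yu \cite{KY} produce twists with large $\Sha[2]$ for many abelian
varieties, but their twists are chosen in the course of the proof rather than
prescribed.

In section \ref{geometry} we find the equations of $V$ and of its fibration.
In section \ref{arithmetic} we show that $V$ has no rational points, recall
what we need about descent, and prove the main theorem.

\section{Equations for the surface}\label{geometry}

This section contains the algebra behind the proof. It does not involve $n$.

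\subsection{The surface}

Put $f_1=x^2+1$, $f_2=x^2-2x-1$, $f_3=x^2+x-1$ and $f=f_1f_2f_3$. The three
factors have roots $i$, $\theta=1+\sqrt2$ and $\varphi=(\sqrt5-1)/2$
respectively. We identify
$$
A=\Q[X]/(f)\quad\text{with}\quad \Q(i)\times\Q(\sqrt2)\times\Q(\sqrt5)
$$
by $X\mapsto(i,\theta,\varphi)$, and we set
$$
\delta=(3,\,-\theta,\,\varphi^{-1})\in A^*.
$$
Both $\theta$ and $\varphi^{-1}=\varphi+1=(1+\sqrt5)/2$ are units of norm
$-1$, so $\delta$ has norm $9$. We will use the relations
\begin{equation}\label{roots}
\theta^2-1=2\theta,\qquad \theta^2+1=2\sqrt2\,\theta,\qquad
\varphi^2-1=-\varphi,\qquad \varphi^2+1=\sqrt5\,\varphi.
\end{equation}

Write $U=r^2+2s^2$ and $W=t^2+5u^2$, and let $V\subset\P^5(r,s,t,u,z_1,z_2)$
be given by
\begin{equation}\label{V}
rs=tu,\qquad U-W=z_1^2-z_2^2,\qquad 2U+W=2z_1z_2.
\end{equation}
With $z=z_1+z_2i$, the last two equations say that $(U-W)+(2U+W)i=z^2$.

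\begin{lemma}\label{model}
Suppose that a nonzero polynomial $h\in\Q[x]$ of degree at most $2$ satisfies
$h(X)=\delta q^2$ for some $q\in A$. Then $V$ has a rational point.
\end{lemma}

\begin{proof}
Write $h=\alpha(x^2-1)+2\beta x+\gamma(x^2+1)$ and $q=(q_1,q_2,q_3)$. By
(\ref{roots}) the three components of $h(X)=\delta q^2$ are
$$
-2\alpha+2\beta i=3q_1^2,\qquad
2\theta(\alpha+\beta+\gamma\sqrt2)=-\theta q_2^2,\qquad
\varphi(2\beta-\alpha+\gamma\sqrt5)=\varphi^{-1}q_3^2.
$$
Define $r,s,t,u\in\Q$ by $q_2/\sqrt2=r-s\sqrt2$ and $q_3/\varphi=t+u\sqrt5$.
The second and third equations become
$$
U=-\alpha-\beta,\qquad W=2\beta-\alpha,\qquad 2rs=\gamma=2tu.
$$
Since $h\ne0$, the numbers $r,s,t,u$ are not all zero. The first equation
now gives
\[
(U-W)+(2U+W)i=-3(\beta+\alpha i)=\tfrac{9i}{2}\,q_1^2
=\bigl(\tfrac32(1+i)q_1\bigr)^2.\qedhere
\]
\end{proof}

\subsection{The fibration}

We use the map $V\to\P^1$ given by $(c:d)=(r:t)=(u:s)$. To describe its
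fibers, put
$$
k=c^2-d^2,\qquad m=2c^2+d^2,\qquad R=k+mi,\qquad \bar R=k-mi,\qquad
N=R\bar R=k^2+m^2.
$$

\begin{lemma}\label{fiber}
If $(r,s,t,u)=(ac,bd,ad,bc)$, then the last two equations of {\rm(\ref{V})}
take the form
\begin{equation}\label{conic1}
Ra^2-(3+i)\bar Rb^2=z^2.
\end{equation}
Moreover, for all $c$ and $d$ we have
\begin{equation}\label{conic2}
(3+i)\bigl((1+i)c-d\bigr)^2-R=\bigl((1+2i)c-2d\bigr)^2.
\end{equation}
\end{lemma}

\begin{proof}
Substitution gives $U-W=ka^2-(3k+m)b^2$ and $2U+W=ma^2-(k-3m)b^2$, while
$(3+i)\bar R=(3k+m)+(k-3m)i$. This proves (\ref{conic1}). As
$R=(1+2i)c^2+(i-1)d^2$, both sides of (\ref{conic2}) expand to
$(4i-3)c^2-(4+8i)cd+4d^2$.
\end{proof}

\section{Arithmetic consequences}\label{arithmetic}

We now show that $\delta$ comes from $J$ everywhere locally but not globally.
We treat the global statement first.

\subsection{The obstruction}

For a place $v$ of $\Q$ and $\alpha,\beta\in\Q_v^*$, the Hilbert symbol
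$(\alpha,\beta)_v$ is $1$ if $\alpha x^2+\beta y^2=w^2$ has a nonzero solution
over $\Q_v$, and $-1$ otherwise. We recall its properties from
\cite[Chapter III]{Se}. It is symmetric and bimultiplicative, and
$(\alpha,\alpha)_v=(\alpha,-1)_v$. If $p$ is odd and $\beta$ is a unit, then
$(\alpha,\beta)_p$ is the Legendre symbol of $\beta$ raised to the valuation
of $\alpha$. For $\alpha,\beta\in\Q^*$ we have $\prod_v(\alpha,\beta)_v=1$.

\begin{lemma}\label{units}
Scale a rational point of $V$ so that $r,s,t,u$ are integers without a common
factor. Then $z\in3\Z[i]$, and $rstu$ is prime to $6$.
\end{lemma}

\begin{proof}
The scaling is possible because $r=s=t=u=0$ forces $z=0$. We have
$z\in\Z[i]$, as $z^2\in\Z[i]$.

From $2U+W=2z_1z_2$ we see that $W$ is even, so $t\equiv u\pmod2$. Suppose
both are even. Then $4\mid W$ and $z^2\equiv(1+2i)U\pmod4$. The squares in
$\Z[i]$ are $0$, $\pm1$ and $2i$ modulo $4$, so $4\mid U$. This makes $r$ and
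$s$ even as well, a contradiction. Hence $rs=tu$ is odd.

Adding the last two equations of (\ref{V}) gives $3U=(z_1+z_2)^2-2z_2^2$.
Since $2$ is not a square modulo $3$, we get $3\mid z$. Thus $9$ divides $3U$
and $U-W$, so $3$ divides $U$ and $W$. In other words, $r^2\equiv s^2$ and
$t^2\equiv u^2$ modulo $3$. If $3$ divided $rs=tu$, it would therefore divide
all of $r,s,t,u$.
\end{proof}

\begin{proposition}\label{nopoints}
The surface $V$ has no rational points.
\end{proposition}

\begin{proof}
Suppose there is one, scaled as in Lemma \ref{units}. The integer matrix
$\left(\begin{smallmatrix}r&t\\u&s\end{smallmatrix}\right)$ has rank $1$, so
$(r,s,t,u)=(ac,bd,ad,bc)$ for integers $a,b,c,d$ with $\gcd(c,d)=1$. All four
are prime to $6$. We compute $(2k,N)_v$ at every place.

{\em The place $3$.} Here $a^2\equiv b^2\equiv c^2\equiv d^2\equiv1\pmod3$, so
$3$ divides $k$ and $m$. Since $3\mid z$, the real part of (\ref{conic1})
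gives
$$
0\equiv ka^2-(3k+m)b^2\equiv k-m\pmod 9.
$$
Also $k+m=3c^2\equiv3\pmod9$, so $k\equiv m\equiv6\pmod9$. Thus $2k$ has
valuation $1$ (in particular $k\neq0$), and $N/9\equiv2\pmod3$. Hence
$(2k,N)_3=-1$.

{\em The places $2$ and $\infty$.} As $c$ and $d$ are odd, we have $8\mid k$
and $m$ is odd. So $N$ is positive and $N\equiv1\pmod8$. It is a square at
both places, and the symbol is $1$.

{\em Primes $p\equiv3\pmod4$ with $p\neq3$.} Since $k+m=3c^2$ and
$m-2k=3d^2$, the prime $p$ does not divide both $k$ and $m$. It follows that
$p\nmid k^2+m^2=N$. Either $2k$ is a unit too, or $N\equiv m^2\pmod p$ is a
square in $\Q_p$. In both cases the symbol is $1$.

{\em Primes $p\equiv1\pmod4$.} Embed $\Q(i)$ in $\Q_p$. As $-1$ is a square,
we may ignore signs inside symbols. Equations (\ref{conic1}) and
(\ref{conic2}) show that $(R,(3+i)\bar R)_p=1$ and $(R,3+i)_p=1$, whence
$(R,\bar R)_p=1$. Finally, $2kR+2k\bar R=(2k)^2$, so
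$$
1=(2kR,2k\bar R)_p=(2k,2k)_p\,(2k,N)_p\,(R,\bar R)_p=(2k,N)_p.
$$

We conclude that $\prod_v(2k,N)_v=-1$, contradicting the product formula.
\end{proof}

\subsection{The descent map}

From now on $n$, $C$ and $J$ are as in the main theorem, and $g=-6nf$. Every
prime in $S$ is $1$ modulo $4$, so
\begin{equation}\label{n}
n>0,\qquad n\equiv1\pmod4,\qquad 3\nmid n.
\end{equation}
The $f_j$ have discriminants $-4,8,5$ and pairwise resultants $8,5,-9$, so $C$
has good reduction at the primes not dividing $30n$.

Let $K$ be $\Q$ or one of its completions, let $A_K=A\otimes K$, and let
$D_\infty$ be the polar divisor of $x$ on $C$. By Riemann--Roch, each nonzero
point of $J(K)$ is $[D-D_\infty]$ for a unique effective $K$-rational divisor
$D$ of degree $2$. The descent map of Cassels \cite{Ca}, \cite[Section 5]{PS}
is the homomorphism
$$
\Delta_K\colon J(K)\to H_K=A_K^*/A_K^{*2}K^*
$$
that sends the class of a $K$-rational divisor $\sum n_PP$ of degree $0$,
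avoiding the zeros and poles of $y$, to $\prod(x(P)-X)^{n_P}$. Suppose that
$D$ is supported at affine points, and that their $x$-coordinates are the
roots of the monic quadratic $h\in K[x]$. Then
\begin{equation}\label{formula}
\Delta_K([D-D_\infty])=
\begin{cases}
h(X)&\text{if $h$ is prime to $g$},\\
h(X)-(g/h)(X)&\text{if $h$ divides $g$}.
\end{cases}
\end{equation}
The first case follows from the definition. In the second, the function $y-h$
has divisor $D+D'-3D_\infty$, where the $x$-coordinates of $D'$ are the roots
of the quartic $h-g/h$, which is prime to $g$.

We need two standard results, valid for any curve $y^2=g(x)$ of genus $2$ with
$\deg g=6$. Let $M$ be the Galois module $\mu_2(A\otimes\bar\Q)/\{\pm1\}$.
\begin{itemize}
\item[(a)] (Poonen--Schaefer \cite[Sections 6--11]{PS}; see also
\cite[Sections 3--4]{SvL} and \cite[Example 10.19]{BPS}.) There is an exact
sequence $0\to J[2]\to M\to\mu_2\to0$, the last map being the norm. Kummer
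theory embeds $H_K$ in $H^1(K,M)$, compatibly with norms, and $\Delta_K$ is
then the composite $J(K)\to H^1(K,J[2])\to H^1(K,M)$. The kernel of the second
arrow is generated by an element whose image in $H^1(K,J)$ is the class of the
torsor $\Pic^1_C$.
\item[(b)] (Lichtenbaum \cite{Li}; see also \cite[Section 13]{PS}.) If $K$ is
a completion of $\Q$, then $\Pic^1_C$ has a $K$-point.
\end{itemize}

\begin{lemma}\label{criterion}
Suppose that $\delta$ is in the image of $\Delta_{\Q_v}$ for $v=\infty$ and
for all $v\mid30n$, but not in the image of $\Delta_\Q$. Then
$\Sha(J/\Q)[2]\neq0$.
\end{lemma}

\begin{proof}
The norm of $\delta$ is a square, so by (a) it lifts to some
$\xi\in H^1(\Q,J[2])$. Let $\eta\in H^1(\Q,J)[2]$ be the image of $\xi$. If
$\eta$ were zero, then $\xi$, and hence $\delta$, would come from $J(\Q)$. It
remains to see that $\eta$ is everywhere locally trivial.

At the places in the hypothesis, (a) shows that $\eta$ restricts to a multiple
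of the class of $\Pic^1_C$, which is zero by (b). At any other prime $p$, the
inertia group $I$ acts trivially on $M$ and on the square roots of the unit
$\delta$. Since $\Hom(I,J[2])$ injects into $\Hom(I,M)$, the class $\xi$ is
unramified at $p$, and so is $\eta$. Unramified classes in $H^1(\Q_p,J)$
vanish when $J$ has good reduction \cite[Proposition I.3.8]{Mi}.
\end{proof}

\subsection{Local points and the main theorem}

We will use two consequences of Hensel's lemma. For odd $p$, a unit in the
unramified quadratic extension of $\Q_p$ is a square if and only if its norm
is a square modulo $p$. In a $2$-adic field with maximal ideal $\mathfrak m$,
every element of $1+4\mathfrak m$ is a square.

\begin{proposition}\label{local}
The class $\delta$ is in the image of $\Delta_{\Q_v}$ for all $v\in S$ and for
$v=2,3,\infty$.
\end{proposition}

\begin{proof}
{\em Primes $p\in S$.} We claim that
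$$
3\delta=\bigl(9,\ -3(1+\sqrt2),\ \tfrac14\cdot6(1+\sqrt5)\bigr)
$$
is a square in $A_{\Q_p}$, so that $\delta=\Delta_{\Q_p}(0)$. This is
immediate if $p$ splits completely in $F$. For $p=5$, the second component is
a unit of norm $-9\equiv1\pmod5$ in the unramified extension $\Q_5(\sqrt2)$,
and the third is congruent to $4$ modulo $\sqrt5$.

{\em The place $3$.} All three factors of $A_{\Q_3}$ are unramified quadratic
extensions of $\Q_3$. Let $P\in J[2]$ be the point given by the roots of
$f_1$. By (\ref{formula}) and (\ref{roots}),
$$
\Delta_{\Q_3}(P)=f_1(X)+6nf_2(X)f_3(X)
=\bigl(12n(3+i),\ 2\sqrt2\,\theta,\ \sqrt5\,\varphi\bigr).
$$
Its product with $\delta$ is $\bigl(36n(3+i),\,-2\sqrt2\,\theta^2,\,\sqrt5\bigr)$.
This is a square, because $n(3+i)$, $-2\sqrt2$ and $\sqrt5$ have norms
$10n^2$, $-8$ and $-5$, which are all $1$ modulo $3$. So
$\Delta_{\Q_3}(P)=\delta$.

{\em The places $2$ and $\infty$.} Take $h=x^2-x-3$. If $\rho$ is a root of
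$h$, then $f_1(\rho)=\rho+4$ and $f_2(\rho)f_3(\rho)=(2-\rho)(2\rho+2)=-2$, so
$$
g(\rho)=12n(\rho+4)=4n\bigl((1+\rho)^2+8\bigr).
$$
This is positive for both real roots $\rho$. It is also a square in the
unramified quadratic extension $\Q_2(\rho)=\Q_2(\sqrt{13})$, because $1+\rho$
is a unit and $n\equiv1\pmod4$ is a square in that field. For $v=2,\infty$ we
therefore have a $\Q_v$-rational divisor of degree $2$ on $C$ lying over the
roots of $h$. By (\ref{formula}), the image of $\Delta_{\Q_v}$ contains
$h(X)=(-4-i,\,\theta^{-1},\,-2\varphi^{-1})$. Now
$$
-2\delta\,h(X)=\bigl(24+6i,\ (\sqrt2)^2,\ (2\varphi^{-1})^2\bigr),
$$
and $24+6i=(1-i)^2\bigl(1+4(3i-1)\bigr)$ is a square in $\mathbb C$ and, as
$1+i$ divides $3i-1$, in $\Q_2(i)$. So $h(X)=\delta$ in $H_{\Q_v}$.
\end{proof}

\begin{proof}[Proof of the main theorem]
By Lemma \ref{criterion} and Proposition \ref{local}, it suffices to show that
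$\delta$ is not in the image of $\Delta_\Q$. Suppose that
$\delta=\Delta_\Q(P)$. If $P=0$, put $h=1$. Otherwise write $P=[D-D_\infty]$
with $D$ effective and rational. The two points at infinity are conjugate,
since $-6n<0$, and $D\ne D_\infty$, so $D$ contains neither of them. Let $h$
be the monic quadratic whose roots are the $x$-coordinates of $D$. It is
either prime to $f$ or equal to one of the irreducible factors $f_j$.

In every case, (\ref{formula}) shows that $\Delta_\Q(P)$ has a representative
that agrees with $h(X)$ in each component where $h(X)$ is nonzero. Hence
$\lambda h(X)=\delta q^2$ for some $\lambda\in\Q^*$ and $q\in A$, where we take
$q$ to be $0$ in a component where $h(X)$ vanishes. By Lemma \ref{model} the
surface $V$ has a rational point, contradicting Proposition \ref{nopoints}.
\end{proof}

\begin{remark}
Besides (\ref{n}), the proof uses only that $3\delta$ is a square in
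$A_{\Q_p}$ for each prime $p\mid n$. This also holds if $p\equiv13$ or
$37\pmod{40}$. Indeed, $2$ and $5$ are then nonsquares modulo $p$, while the
norm $-9$ of the second and third components of $3\delta$ is a square. The
main theorem therefore remains true when these primes are added to $S$.
\end{remark}

\begin{thebibliography}{BPS}
\bibitem[Br]{Br} M.~Bright, {\em Computations on diagonal quartic surfaces},
Ph.D. thesis, University of Cambridge, 2002.
\bibitem[BPS]{BPS} N.~Bruin, B.~Poonen and M.~Stoll, Generalized explicit
descent and its application to curves of genus 3, {\em Forum Math. Sigma}
{\bf 4} (2016), e6.
\bibitem[Ca]{Ca} J.~W.~S.~Cassels, The Mordell--Weil group of curves of genus
2, in {\em Arithmetic and geometry I}, Progr. Math. {\bf 35}, Birkh\"auser,
1983, 27--60.
\bibitem[Co]{Co} P.~Corn, Tate--Shafarevich groups and K3 surfaces,
{\em Math. Comp.} {\bf 79} (2010), 563--581.
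\bibitem[FY]{FY} T.~Fisher and J.~Yan, Computing the Cassels--Tate pairing on
the 2-Selmer group of a genus 2 Jacobian, arXiv:2306.06011.
\bibitem[KY]{KY} M.~Kim and M.~Yu, Growth of Tate--Shafarevich groups under
quadratic twists, arXiv:2612.30264.
\bibitem[Li]{Li} S.~Lichtenbaum, Duality theorems for curves over $p$-adic
fields, {\em Invent. Math.} {\bf 7} (1969), 120--136.
\bibitem[LvL]{LvL} A.~Logan and R.~van Luijk, Nontrivial elements of Sha
explained through K3 surfaces, {\em Math. Comp.} {\bf 78} (2009), 441--483.
\bibitem[Mi]{Mi} J.~S.~Milne, {\em Arithmetic duality theorems}, Academic
Press, 1986.
\bibitem[PS]{PS} B.~Poonen and E.~F.~Schaefer, Explicit descent for Jacobians
of cyclic covers of the projective line, {\em J. Reine Angew. Math.} {\bf 488}
(1997), 141--188.
\bibitem[Re]{Re} H.~Reichardt, Einige im Kleinen \"uberall l\"osbare, im
Grossen unl\"osbare diophantische Gleichungen, {\em J. Reine Angew. Math.}
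{\bf 184} (1942), 12--18.
\bibitem[Se]{Se} J.-P.~Serre, {\em A course in arithmetic}, Springer, 1973.
\bibitem[SvL]{SvL} M.~Stoll and R.~van Luijk, Explicit Selmer groups for cyclic
covers of $\P^1$, arXiv:1108.3364.
\end{thebibliography}

\end{document}
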